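\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\Qry}{\mathsf{q}}
\newcommand{\Qbd}{\mathsf{q}_{\mathrm{bd}}}
\newcommand{\Dep}{\mathsf{d}}
\newcommand{\Bs}{\mathsf{b}}
\newcommand{\Atoms}{\mathsf{t}}
\newcommand{\Supp}{\operatorname{supp}}

\begin{document}

\title{Bounded Queries and Real Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
F\'er\'ee, Gomaa and Hoyrup characterized the functionals on $C[0,1]$ that are computable with one query to the input function. We extend their characterization to every finite number of queries. A continuous functional is computable with boundedly many approximate queries if and only if it is given exactly by an adaptive tree of point evaluations of finite depth. The least number of queries is the least depth or one more, and a uniformity condition decides which. The bounded-query functionals also have an analytic description: they are those for which only boundedly many disjointly supported perturbations can affect the value at any given input. For continuously differentiable functionals a local condition suffices. If every derivative is a combination of at most $t$ Dirac measures, then $t(t+1)/2$ evaluations determine the functional, and this is optimal up to a factor of two.
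\end{abstract}

\section{Introduction}
In computable analysis, a continuous function $f$ on $[0,1]$ is handed to a machine as an oracle. The oracle supplies a \emph{modulus of continuity} and approximate values of $f$ at rational points \cite{KC12,We00}. The number of values that a machine must request is the \emph{query complexity} of the functional it computes. Usually this number grows with the output precision, as it does for the integral. We study the functionals for which it stays bounded.

F\'er\'ee, Gomaa and Hoyrup \cite{FGH14} settled the case of one query. Relative to an oracle, $F$ is computable with one query exactly when $F(f)=\varphi(f(a))$ for a point $a$ and a \emph{uniformly continuous} function $\varphi$. To our knowledge, the case of two or more queries has remained open. The following example shows three things that a characterization has to accommodate.

\begin{example}\label{ex-intro}
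The functional $f\mapsto f(\min\{1,|f(0)|\})$ is computable with two queries. Yet no finite set of points determines it, so the points must be chosen adaptively.

The functional $f\mapsto \max\{f(0),0\}\,f(1/2)+\min\{f(0),0\}\,f(1)$ is determined by two values of $f$. The first must be $f(0)$, and the second must be $f(1/2)$ or $f(1)$ according to the sign of $f(0)$. So the choice of points cannot be required to be continuous.

Finally, $f\mapsto f(0)+f(1)^2$ and $f\mapsto f(0)^2+f(1)^2$ both involve two values of $f$, and neither is uniformly continuous. The former is computable with two queries, whereas the latter needs three.
\end{example}

We compare machines with \emph{evaluation trees}, which read exact values of $f$ at real points and are subject to no continuity requirement. Write $\Qry(F)$ for the least number of queries of a machine computing $F$ relative to an oracle, and $\Dep(F)$ for the least depth of a tree representing $F$. Our first result (Theorem \ref{thm-depth}) is that every continuous $F$ satisfies
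$$
\Dep(F)\le \Qry(F)\le \Dep(F)+1 .
$$
A machine may use entirely different points at different precisions and for different moduli. We obtain a single tree by taking a limit over both. Conversely, the rounded answers that a machine receives need not be the values of any function with the given modulus. We correct them one at a time, in such a way that the errors do not accumulate.

The additional query locates the input in a compact set. Theorem \ref{thm-exact} gives a necessary and sufficient condition for $\Qry(F)\le k$, and so determines when this query can be saved. For $k=1$ we recover the theorem of \cite{FGH14}.

We then remove trees from the description altogether. Let $\Bs(F)$ be the largest number of disjointly supported perturbations each of which changes the value of $F$ at one and the same input. We prove $\Bs(F)\le\Dep(F)\le\Bs(F)^3$ (Theorem \ref{thm-block}). For continuously differentiable $F$, let $\Atoms(F)$ be the largest size of the support of a derivative $F'(f)$. Although this quantity is local, we have $\Atoms(F)\le\Dep(F)\le\Atoms(F)(\Atoms(F)+1)/2$, and the upper bound is of the right order (Theorem \ref{thm-smooth}).

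\paragraph{Plan of the paper.}
Machines and trees are defined in \S 2. We pass from machines to trees in \S 3.1 and back in \S 3.2, and give the exact criterion in \S 3.3. The analytic characterizations occupy \S 4. We discuss related work and remaining questions in \S 5. Two technical lemmas and the lower bounds are proved in the Appendix.

\section{Preliminaries}
\subsection{Names and Queries}
Let $I=[0,1]$ and let $\Cont$ be the space of continuous functions $I\to\Real$ with the supremum norm. The \emph{support} $\Supp u$ is the closure of $\{x:u(x)\neq0\}$. For $y\in\Real$ and $m\in\Nat$ we put $[y]_m:=2^{-m}\lfloor 2^m y\rfloor$.

A \emph{modulus} is a function $\mu:\Nat\to\Nat$. We denote by $\Cont_\mu$ the set of $f\in\Cont$ such that, for all $n$,
$$
|x-y|\le 2^{-\mu(n)}\ \Longrightarrow\ |f(x)-f(y)|\le 2^{-n}.
$$
Every equicontinuous set lies in some $\Cont_\mu$, and $\mu\le\nu$ implies $\Cont_\mu\subseteq\Cont_\nu$. Put
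$$
\omega_\mu(t):=\sup\{|f(x)-f(y)|: f\in\Cont_\mu,\ |x-y|\le t\}.
$$
This function is nondecreasing, subadditive and bounded by $2^{\mu(0)}$, and it tends to $0$ with $t$. We have $f\in\Cont_\mu$ iff $|f(x)-f(y)|\le\omega_\mu(|x-y|)$ for all $x,y$. Hence $\Cont_\mu$ contains the functions $x\mapsto\omega_\mu(|x-a|)$, and it is closed under $\max$, $\min$ and the addition of constants. By the Arzel\`a--Ascoli theorem, each \emph{slab}
$$
\Sigma_\mu(a,r,\delta):=\{f\in\Cont_\mu: |f(a)-r|\le\delta\}
$$
is compact. Its members have norm at most $|r|+\delta+2^{\mu(0)}$.

\begin{definition}[query complexity]
A \emph{name} of $f\in\Cont$ is a pair $(\mu,g)$ such that $f\in\Cont_\mu$ and $g:(\Rat\cap I)\times\Nat\to\Rat$ satisfies $|g(x,m)-f(x)|\le2^{-m}$. An oracle machine \emph{computes} $F:\Cont\to\Real$ if, given $n\in\Nat$ and any name of any $f$, it halts with a rational within $2^{-n}$ of $F(f)$. The machine may also use a fixed auxiliary oracle $A\subseteq\Nat$. Only the calls to $g$ are counted as \emph{queries}.

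We write $\Qry(F)$ for the least $k\in\Nat\cup\{\infty\}$ such that some machine, with some auxiliary oracle, computes $F$ with at most $k$ queries in every such run.
\end{definition}
We define $\Qbd(F)$ in the same way for machines that are also given an integer $B\ge\|f\|$. The query $g(0,0)$ yields the bound $\|f\|\le|g(0,0)|+1+2^{\mu(0)}$, so
\begin{equation}\label{eq-bd}
\Qbd(F)\le\Qry(F)\le\Qbd(F)+1 .
\end{equation}
A functional is computable relative to some auxiliary oracle if and only if it is continuous \cite{We00}. From now on, $F:\Cont\to\Real$ is assumed to be \emph{continuous}.

\subsection{Evaluation Trees}
The next notion is that of adaptive information in the sense of \cite{TWW88}.

\begin{definition}[evaluation tree]
An \emph{evaluation tree} $T$ of depth $k$ consists of arbitrary functions $\alpha_j:\Real^{j-1}\to I$ $(1\le j\le k)$ and $\varphi:\Real^k\to\Real$. Its value at $f\in\Cont$ is
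$$
T(f):=\varphi(y_1,\ldots,y_k),\qquad\text{where } y_j:=f(\alpha_j(y_1,\ldots,y_{j-1})).
$$
The \emph{depth} $\Dep(F)\in\Nat\cup\{\infty\}$ is the least depth of a tree $T$ with $T=F$ on $\Cont$.
\end{definition}
Trees of depth $0$ are constants. A finite set $S\subseteq I$ is a \emph{certificate} at $f$ if $F(f')=F(f)$ for every $f'\in\Cont$ that agrees with $f$ on $S$. If $T=F$, then the points visited by $T$ on $f$ form a certificate at $f$. Conversely, any adaptive procedure that reaches a certificate within $k$ evaluations gives a tree of depth $k$ for $F$.

\section{Queries and Evaluation Trees}
The first two parts of this section prove the following theorem.

\begin{theorem}\label{thm-depth}
We have $\Qbd(F)=\Dep(F)$ and $\Dep(F)\le\Qry(F)\le\Dep(F)+1$. If $F$ is computable without an auxiliary oracle, then none is needed for the upper bounds.
\end{theorem}

\subsection{From Machines to Trees}
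\begin{proposition}\label{prop-lower}
$\Dep(F)\le\Qbd(F)$.
\end{proposition}
\begin{proof}
Let $M$, with its auxiliary oracle, compute $F$ with $k$ queries when given a bound. The triples $i=(\mu,n,B)$ form a directed set under the pointwise order. Fix an ultrafilter on this set that contains all tails. The words ``limit'' and ``almost all'' refer to this ultrafilter.

Given $i$ and reals $y_1,y_2,\ldots$, the \emph{formal run} is the run of $M$ on $(\mu,n,B)$ in which the $l$-th query $(x,m)$ is answered by $[y_l]_m$. Let $x^i_j(y_1,\ldots,y_{j-1})$ be the point of its $j$-th query, or $0$ if there is no such query. Let $v^i(y_1,\ldots,y_k)$ be its output if it halts after at most $k$ queries, and $0$ otherwise. Define
$$
\alpha_j:=\lim_i x^i_j,\qquad \varphi:=\lim_i v^i .
$$
The first limit exists because $I$ is compact. We put $\varphi:=0$ wherever the second is infinite.

Fix $f\in\Cont_\nu$. Let $a_1,\ldots,a_k$ be the points that this tree visits on $f$, and let $y_j:=f(a_j)$. Write $x^i_j$ for $x^i_j(y_1,\ldots,y_{j-1})$ and put $\varepsilon_i:=\max_j|x^i_j-a_j|$, so that $\lim_i\varepsilon_i=0$. For almost all $i$, distinct points among the $a_j$ are more than $4\varepsilon_i$ apart. For these $i$, define $\rho_i:I\to I$ by
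$$
\rho_i(x):=a_j+2\operatorname{sgn}(x-a_j)\max\{0,|x-a_j|-\varepsilon_i\}\qquad\text{if }|x-a_j|\le2\varepsilon_i,
$$
and by $\rho_i(x):=x$ elsewhere. This map is $2$-Lipschitz, moves points by at most $\varepsilon_i$, and sends $x^i_j$ to $a_j$. Thus $f_i:=f\circ\rho_i$ satisfies
$$
f_i\in\Cont_{\nu+1},\qquad \|f_i\|\le\|f\|,\qquad f_i(x^i_j)=y_j,\qquad \lim_i\|f_i-f\|=0 .
$$

Almost all $i=(\mu,n,B)$ have $\mu\ge\nu+1$ and $B\ge\|f\|$. Then $\mu$ and $g_i(x,m):=[f_i(x)]_m$ form a name of $f_i$. By induction on the number of queries, the run of $M$ on this name is the formal run. Hence $|v^i(y_1,\ldots,y_k)-F(f_i)|\le2^{-n}$. Taking the limit and using the continuity of $F$, we obtain $\varphi(y_1,\ldots,y_k)=F(f)$.\qed
\end{proof}

\subsection{From Trees to Machines}
A tree may be discontinuous, so we cannot expect approximate answers to keep it near its original branch. Instead we feed it the exact values of a nearby function with the same modulus.

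Fix $\mu$. Given pairs $(a_1,z_1),\ldots,(a_k,z_k)$ in $I\times\Real$, we define the \emph{corrected values} $y_1,\ldots,y_k$ in order. Let $J_1:=\Real$ and, for $j>1$,
$$
J_j:=\bigcap_{l<j}\big[\,y_l-\omega_\mu(|a_j-a_l|),\ y_l+\omega_\mu(|a_j-a_l|)\,\big].
$$
Let $y_j$ be the point of $J_j$ nearest to $z_j$, or $z_j$ itself if $J_j$ is empty. Notice that $y_j$ depends only on the first $j$ pairs.

\begin{lemma}\label{lem-correct}
If $f\in\Cont_\mu$ and $|z_j-f(a_j)|\le\eta$ for all $j$, then there is $\tilde f\in\Cont_\mu$ with $\|\tilde f-f\|\le\eta$ and $\tilde f(a_j)=y_j$ for all $j$.
\end{lemma}
\begin{proof}
We construct $f_j\in\Cont_\mu$ within $\eta$ of $f$ such that $f_j(a_l)=y_l$ for $l\le j$, starting from $f_0:=f$. The value $f_{j-1}(a_j)$ lies in $J_j$, so $y_j$ lies between $z_j$ and $f_{j-1}(a_j)$. Both are within $\eta$ of $f(a_j)$, and therefore so is $y_j$.

We now have $|y_l-y_{l'}|\le\omega_\mu(|a_l-a_{l'}|)$ for all $l,l'\le j$. Hence the McShane extension \cite{Mc34}
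$$
e(x):=\min_{l\le j}\big(y_l+\omega_\mu(|x-a_l|)\big)
$$
belongs to $\Cont_\mu$ and satisfies $e(a_l)=y_l$. Put $f_j:=\max\{f-\eta,\min\{e,f+\eta\}\}$.\qed
\end{proof}

We next describe the finite objects that a machine will execute. Let $K=\Sigma_\mu(a,r,\delta)$ and $B_K:=\lceil|r|+\delta\rceil+2^{\mu(0)}$. A \emph{digital tree} of depth $k$ over $K$ consists of $m\in\Nat$ and functions $x_j:Z^{j-1}\to\Rat\cap I$ $(1\le j\le k)$ and $v:Z^k\to\Rat$, where
$$
Z:=2^{-m}\Int\cap[-B_K-2,\,B_K+2].
$$
A \emph{branch} of $f\in K$ is a tuple $z\in Z^k$ with $|z_j-f(x_j(z_1,\ldots,z_{j-1}))|\le2^{1-m}$ for all $j$. The tree is \emph{$\varepsilon$-accurate} if $|v(z)-F(f)|\le\varepsilon$ for every $f\in K$ and every branch $z$ of $f$.

Given a name of $f\in K$, a machine finds a branch of $f$ with $k$ queries. It asks $(x_j,m)$ for $j=1,\ldots,k$ and rounds each answer to a nearest multiple of $2^{-m}$.

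\begin{lemma}\label{lem-digital}
Let $\theta,\varepsilon>0$. Suppose that a tree $T$ of depth $k$ is within $\varepsilon$ of $F$ on $\Sigma_\mu(a,r,\delta+\theta)$. Then there is a $3\varepsilon$-accurate digital tree of depth $k$ over $K=\Sigma_\mu(a,r,\delta)$.
\end{lemma}
\begin{proof}
Since $K$ is compact, there is $\eta\in(0,\theta]$ such that $|F(f')-F(f)|\le\varepsilon$ whenever $f\in K$ and $\|f'-f\|\le\eta$. Choose $m$ with $2^{1-m}\le\eta/2$.

The digital tree simulates $T$. When $T$ asks for the point $a_j$, it selects a rational $x_j$ with $\omega_\mu(|x_j-a_j|)\le\eta/2$. On receiving $z_j$, it returns to $T$ the corrected value $y_j$ determined by $(a_1,z_1),\ldots,(a_j,z_j)$. Finally, $v(z)$ is a rational within $\varepsilon$ of $\varphi(y_1,\ldots,y_k)$.

If $z$ is a branch of $f\in K$, then $|z_j-f(a_j)|\le\eta$ for all $j$. The function $\tilde f$ of Lemma \ref{lem-correct} lies in $\Sigma_\mu(a,r,\delta+\theta)$ and satisfies $T(\tilde f)=\varphi(y_1,\ldots,y_k)$. Each of the differences $v(z)-T(\tilde f)$, $T(\tilde f)-F(\tilde f)$ and $F(\tilde f)-F(f)$ is at most $\varepsilon$ in absolute value.\qed
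\end{proof}

An accurate digital tree can be found without making any query.

\begin{lemma}\label{lem-search}
Let $F$ be computable relative to $A$. There is a procedure with oracles $A$ and $\mu$ that takes $n,k\in\Nat$ and rationals $a,r,\delta$, and has the following property. If there is a $2^{-n-2}$-accurate digital tree of depth $k$ over $\Sigma_\mu(a,r,\delta)$, then the procedure halts with a $2^{-n}$-accurate one.
\end{lemma}
The proof is in \S\ref{A-search}.

\begin{proof}[of Theorem \ref{thm-depth}]
Let $k=\Dep(F)<\infty$, and let $F$ be computable relative to $A$. A function with modulus $\mu$ and bound $B$ lies in $\Sigma_\mu(0,0,B)$. By Lemma \ref{lem-digital}, there are arbitrarily accurate digital trees of depth $k$ over this slab. A machine with oracle $A$ finds a $2^{-n}$-accurate one by Lemma \ref{lem-search} and executes it. Hence $\Qbd(F)\le\Dep(F)$. The theorem follows from Proposition \ref{prop-lower} and (\ref{eq-bd}).\qed
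\end{proof}

\subsection{The Role of Uniform Continuity}
When no bound is given, the precision of the first query must be chosen before the size of $f$ is known. This is the only obstruction to equality in Theorem \ref{thm-depth}.

\begin{theorem}\label{thm-exact}
Let $k\ge1$. Then $\Qry(F)\le k$ if and only if the following holds.
\begin{description}
\item[$(\mathbf{U}_k)$] For every modulus $\mu$ and every $\varepsilon>0$ there are $a\in I$ and $\delta>0$ such that, on each slab $\Sigma_\mu(a,r,\delta)$ with $r\in\Real$, the functional $F$ is within $\varepsilon$ of some tree of depth $k-1$.
\end{description}
\end{theorem}
\begin{proof}
Suppose that $M$ computes $F$ with $k$ queries. Run it with modulus $\mu$ on an input $n$ such that $2^{-n}\le\varepsilon$. If it halts without a query, then $F$ is within $\varepsilon$ of a constant on $\Cont_\mu$. Otherwise let $(a,m)$ be its first query, and put $\delta:=2^{-m-1}$. Given $r$, choose a rational $r'$ with $|r'-r|\le\delta$. Each $f\in\Sigma_\mu(a,r,\delta)$ has a name with $g(a,m)=r'$ and $g(x,m')=[f(x)]_{m'}$ at all other arguments. The remainder of the run on these names defines the required tree of depth $k-1$.

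Conversely, assume $(\mathbf{U}_k)$. The difficulty is that a machine reads only finitely many values of $\mu$ before its first query. Let $\sigma$ be a finite sequence of natural numbers, $a\in\Rat\cap I$ and $m\in\Nat$. We call $(\sigma,a,m)$ \emph{good for $n$} if, for every modulus $\nu$ extending $\sigma$ and every $r\in\Real$, some tree of depth $k-1$ is within $2^{-n-4}$ of $F$ on $\Sigma_\nu(a,r,2^{1-m})$.

We claim that, for all $\mu$ and $n$, there is a good triple in which $\sigma$ is an initial segment of $\mu$. Suppose not, and enumerate the pairs $(a,m)$ as $(a_i,m_i)_{i\in\Nat}$. For each $i$, choose a modulus $\nu_i$ that agrees with $\mu$ below $i$ and for which the condition fails at $(a_i,m_i)$. Then $\nu(l):=\max_i\nu_i(l)$ is finite, because $\nu_i(l)=\mu(l)$ for $i>l$. Apply $(\mathbf{U}_k)$ to $\nu$ and $2^{-n-4}$ to obtain $a$ and $\delta$. Choose $i$ with $\omega_\nu(|a-a_i|)+2^{1-m_i}\le\delta$. Then
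$$
\Sigma_{\nu_i}(a_i,r,2^{1-m_i})\subseteq\Sigma_\nu(a,r,\delta)\qquad\text{for all }r,
$$
which contradicts the choice of $\nu_i$. This proves the claim.

Take an auxiliary oracle that computes $F$ and lists the good triples for each $n$. On input $n$, the machine searches for a triple as in the claim and asks for $r:=g(a,m)$. The input function now lies in $\Sigma_\mu(a,r,2^{-m})$. By Lemma \ref{lem-digital}, there is a $2^{-n-2}$-accurate digital tree of depth $k-1$ over this slab. The machine finds a $2^{-n}$-accurate one by Lemma \ref{lem-search} and executes it.\qed
\end{proof}

\begin{corollary}\label{cor-unif}
If $F$ is uniformly continuous on every equicontinuous subset of $\Cont$, then $\Qry(F)=\Dep(F)$.
\end{corollary}
\begin{proof}
We may assume $1\le k=\Dep(F)<\infty$. Let $T=F$ have depth $k$ and first point $a$. Given $\mu$ and $\varepsilon$, choose $\delta>0$ such that $|F(f)-F(f')|\le\varepsilon$ for all $f,f'\in\Cont_\mu$ with $\|f-f'\|\le\delta$.

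Given $r$, let $T_r$ be the tree of depth $k-1$ that simulates $T$ as follows. It uses $z_1:=r$ without an evaluation, reads $z_j:=f(a_j)$ for $j\ge2$, and returns the corrected values to $T$. For $f\in\Sigma_\mu(a,r,\delta)$, Lemma \ref{lem-correct} gives $\tilde f\in\Cont_\mu$ within $\delta$ of $f$ such that $T_r(f)=F(\tilde f)$. Hence $(\mathbf{U}_k)$ holds.\qed
\end{proof}

The one-query theorem of \cite{FGH14} follows. If $\Qry(F)\le1$, then $F(f)=\varphi(f(a))$ by Theorem \ref{thm-depth}, and $(\mathbf{U}_1)$ applied to constant functions says that $\varphi$ is uniformly continuous. The converse is a case of Corollary \ref{cor-unif}.

For $k\ge2$, uniform continuity is no longer necessary. For instance, $f(0)+f(1)^2$ is computed with two queries by asking for $f(0)$ first, since the answer also bounds $\|f\|$. Both cases of Theorem \ref{thm-depth} occur at every positive depth.

\begin{example}\label{ex-squares}
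Let $x_1,\ldots,x_k\in I$ be distinct. The functionals $L(f):=\sum_jf(x_j)$ and $Q(f):=\sum_jf(x_j)^2$ have depth $k$, as every certificate contains all the $x_j$. Corollary \ref{cor-unif} gives $\Qry(L)=k$.

We show that $\Qry(Q)=k+1$. Suppose that $a$ and $\delta$ witness $(\mathbf{U}_k)$ for $\mu(n)=n$ and $\varepsilon=1$. Choose $\tau\in(0,\delta]$ so that the intervals $(x_j-\tau,x_j+\tau)$ are disjoint, and let $r:=1/\tau$. On the constant function $r$, a tree of depth $k-1$ misses one of these intervals, say the $j$-th. Put $u(x):=\max\{0,\tau-|x-x_j|\}$. Both $r$ and $r+u$ lie in $\Sigma_\mu(a,r,\delta)$, and the tree takes the same value on them. But $Q(r+u)-Q(r)=2+\tau^2>2\varepsilon$, a contradiction.
\end{example}

\section{Analytic Characterizations}
We now describe the functionals of finite depth without reference to algorithms.

\subsection{Continuous Functionals}
\begin{definition}[block sensitivity]
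A function $u\in\Cont$ is \emph{sensitive at $f$} if $F(f+u)\neq F(f)$. We write $\Bs(F)$ for the supremum of those $m$ for which there are $f\in\Cont$ and $u_1,\ldots,u_m$, all sensitive at $f$, with pairwise disjoint supports.
\end{definition}

This is the analogue of Nisan's block sensitivity of Boolean functions \cite{Ni91}. There, one works with minimal sensitive blocks. A continuous perturbation need not have a minimal support, and we use the following substitute. A nonempty finite set $E\subseteq I$ is \emph{critical at $f$} if every neighbourhood of $E$ contains the support of a function that is sensitive at $f$.

\begin{lemma}\label{lem-critical}
Let $b=\Bs(F)<\infty$. If $u$ is sensitive at $f$, then $\Supp u$ contains a set of at most $b$ points that is critical at $f$.
\end{lemma}
The proof is in \S\ref{A-critical}.

\begin{theorem}\label{thm-block}
$\Bs(F)\le\Dep(F)\le\Bs(F)^3$. In particular, $F$ is computable with a bounded number of queries if and only if $\Bs(F)$ is finite.
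\end{theorem}
\begin{proof}
A certificate at $f$ meets the support of every function sensitive at $f$. This gives the first inequality. For the second, let $b=\Bs(F)<\infty$.

We first show that every $f$ has a certificate of size at most $b^2$. Pairwise disjoint critical sets have pairwise disjoint neighbourhoods, so a family of such sets has at most $b$ members. Take a maximal family of pairwise disjoint sets that are critical at $f$ and have size at most $b$. Let $S$ be its union, so that $|S|\le b^2$.

Suppose that $u$ vanishes on $S$ and is sensitive at $f$. By continuity, the function $\operatorname{sgn}(u)\max\{0,|u|-\tau\}$ is sensitive at $f$ for small $\tau>0$. Its support misses $S$, so Lemma \ref{lem-critical} contradicts maximality. Thus $S$ is a certificate.

We now build a tree in rounds, following \cite{BBCMW01}. Let $S_0:=\emptyset$. Before round $j$, the input has been evaluated on $S_{j-1}$. Let $X_{j-1}$ be the set of functions consistent with the answers. If $F$ is constant on $X_{j-1}$, we stop. Otherwise $F$ takes infinitely many values on the convex set $X_{j-1}$. We then choose $f_j\in X_{j-1}$ with $F(f_j)\notin\{F(f_1),\ldots,F(f_{j-1})\}$. We obtain $S_j$ by adding to $S_{j-1}$ a certificate at $f_j$ of size at most $b^2$, and we evaluate the input on $S_j$.

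Suppose that round $b+1$ begins. Choose $f\in X_b$ such that $F(f)$ differs from $F(f_1),\ldots,F(f_{b+1})$. The finite sets $P_j:=S_j\setminus S_{j-1}$ are pairwise disjoint. So there are $u_1,\ldots,u_{b+1}$ with pairwise disjoint supports such that $u_j=f_j-f$ on $P_j$ and $u_j=0$ on $S_{j-1}$. Since $f$ and $f_j$ agree on $S_{j-1}$, the function $f+u_j$ agrees with $f_j$ on $S_j$. Hence $F(f+u_j)=F(f_j)\neq F(f)$ for $j=1,\ldots,b+1$, contrary to the definition of $b$.

There are therefore at most $b$ rounds, each with at most $b^2$ evaluations. The last assertion follows from Theorem \ref{thm-depth}.\qed
\end{proof}

The exponent $3$ cannot be replaced by a number below $2$ (see \S\ref{A-lower}). One consequence of the theorem is that neither nondeterminism nor randomness enlarges the class of bounded-query functionals. A nondeterministic machine computes $F$ if it always has an accepting run and every accepting run gives a correct output. A probabilistic machine computes $F$ if its output is always correct with probability at least $2/3$.

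\begin{corollary}
If a nondeterministic machine computes $F$ with $k$ queries, then $\Qry(F)\le k^3+1$. If a probabilistic machine does, then $\Qry(F)\le27k^3+1$.
\end{corollary}
\begin{proof}
Let $u_1,\ldots,u_m$ be sensitive at $f$, with disjoint supports. Name $f$ and the $f+u_j$ by a common modulus and the roundings $[\,\cdot\,]_l$. The names of $f$ and $f+u_j$ then differ only at points of $\Supp u_j$. Choose $n$ with $|F(f+u_j)-F(f)|>2^{1-n}$ for all $j$, so that no output is correct for both $f$ and $f+u_j$.

An accepting run on $f$ must query every support, whence $m\le k$. In the probabilistic case, each support is queried on $f$ with probability at least $1/3$, whence $m\le3k$. Now apply Theorems \ref{thm-depth} and \ref{thm-block}.\qed
\end{proof}

\subsection{Differentiable Functionals}
Suppose now that $F$ is continuously Fr\'echet differentiable. Each derivative $F'(f)$ is a finite signed measure on $I$. We put
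$$
\Atoms(F):=\sup_{f\in\Cont}|\Supp F'(f)| .
$$
Thus $\Atoms(F)\le t$ means that every derivative is a linear combination of at most $t$ Dirac measures.

\begin{theorem}\label{thm-smooth}
For continuously differentiable $F$,
$$
\Atoms(F)\le\Dep(F)\le\frac{\Atoms(F)(\Atoms(F)+1)}{2}.
$$
Moreover, for every $k\ge2$ there is a smooth $F$ with $\Atoms(F)\le2k-1$ and $\Dep(F)=k^2$.
\end{theorem}

The reason is that a derivative of maximal support yields a global certificate. To make this precise, call a set $X=\{f\in\Cont:f|_P=h\}$, where $P\subseteq I$ is finite and $h:P\to\Real$, a \emph{fibre over $P$}. When $\Atoms(F)<\infty$, put
$$
\sigma_X(f):=\Supp F'(f)\setminus P,\qquad \Atoms(X):=\max_{f\in X}|\sigma_X(f)| .
$$

\begin{lemma}\label{lem-fibre}
Let $f_0\in X$ and $S:=\sigma_X(f_0)$, and suppose that $|S|=\Atoms(X)$. Then $\sigma_X(f)=S$ for all $f$ in a neighbourhood of $f_0$ in $X$, and $F$ is constant on $Y:=\{f\in X:f|_S=f_0|_S\}$.
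\end{lemma}
\begin{proof}
For $x\in S$, the mass $m_x(f):=F'(f)(\{x\})$ depends continuously on $f$. Hence
$$
O:=\{f\in X:m_x(f)\neq0\text{ for all }x\in S\}
$$
is an open neighbourhood of $f_0$ in $X$. By maximality, $\sigma_X(f)=S$ on $O$.

Let $N$ be the space of functions that vanish on $P\cup S$, so that $Y=f_0+N$. For $x\in S$, choose $u_x\in\Cont$ that is $1$ at $x$ and $0$ on the rest of $P\cup S$. For $f\in O$ we have $F'(f)(w)=0$ for all $w\in N$, and $F'(f)(u_x)=m_x(f)$. Consider
$$
Y_0:=\{f\in Y:m_x(f)=m_x(f_0)\text{ for all }x\in S\}.
$$
This set contains $f_0$, is closed in $Y$, and lies in $O$.

It is also open in $Y$. Indeed, let $f\in Y_0$ and let $w\in N$ be small. For small $s\in\Real$, the segment from $f+su_x$ to $f+su_x+w$ lies in $O$. Therefore $F(f+w+su_x)=F(f+su_x)$. Differentiating at $s=0$ gives $m_x(f+w)=m_x(f)$.

Since $Y$ is connected, $Y_0=Y$ and so $Y\subseteq O$. Thus the derivative of $F$ along $N$ vanishes throughout $Y$, and $F$ is constant on $Y$.\qed
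\end{proof}

\begin{proof}[of Theorem \ref{thm-smooth}]
If $S$ is a certificate at $f$, then $F'(f)$ annihilates every function that vanishes on $S$. So $\Supp F'(f)\subseteq S$, which gives the first inequality.

Assume $\Atoms(F)<\infty$. We show by induction on $t=\Atoms(X)$ that $t(t+1)/2$ further evaluations determine $F$ on a fibre $X$ over $P$. The case $P=\emptyset$ is the second inequality. If $t=0$, then $F$ is constant on $X$ by Lemma \ref{lem-fibre}.

Let $t\ge1$. Choose $f_0\in X$ such that $S:=\sigma_X(f_0)$ has $t$ points, and evaluate the input on $S$. This places the input in a fibre $X'\subseteq X$ over $P\cup S$. It suffices to prove $\Atoms(X')\le t-1$.

Otherwise, some $f_1\in X'$ has $t$ points of $\Supp F'(f_1)$ outside $P\cup S$. By maximality, $S':=\sigma_X(f_1)$ consists of exactly these points. Let $f\in X$ be near $f_0$, so that $\sigma_X(f)=S$. As $P$, $S$ and $S'$ are pairwise disjoint, some $f'\in X$ agrees with $f$ on $S$ and with $f_1$ on $S'$. Lemma \ref{lem-fibre}, applied at $f$ and at $f_1$, gives $F(f)=F(f')=F(f_1)$. Thus $F$ is constant near $f_0$ in $X$, which contradicts $\sigma_X(f_0)\neq\emptyset$.

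The examples are given in \S\ref{A-lower}.\qed
\end{proof}

Since $k^2\ge(t+1)^2/4$ for $t\le2k-1$, the upper bound is optimal up to a factor of two.

\section{Related and Future Work}

\paragraph{Computable analysis.}
Our model of query complexity is that of \cite{FGH14}, which builds on the representation of $\Cont$ in \cite{KC12}. For real functions, Matsumoto \cite[Example 1]{Ma17} points out that one query suffices under uniform continuity, while in general an additional query is spent on locating the input. Inequality (\ref{eq-bd}) uses the same device.

Gomaa \cite{Go14} considers bounded queries on the sequence space $\Real^\Nat$, and states that a function computed with $\ell$ queries depends on $\ell$ fixed coordinates. However, adaptivity cannot be eliminated there either. If $\beta$ is a tent function supported in $[-1/4,1/4]$, then $\sum_{j\ge1}\beta(x_0-j)\sin x_j$ is computable with two queries and depends on every coordinate.

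We have counted queries only. The search in Lemma \ref{lem-search} is not efficient, and we do not know whether a polynomial-time functional of finite depth can always be computed in polynomial time with boundedly many queries.

\paragraph{Decision trees.}
The outline of the proof of Theorem \ref{thm-block} comes from the Boolean case, where Nisan \cite{Ni91} bounds certificates by the square of block sensitivity, and Beals et al.\ \cite{BBCMW01} derive the cubic bound on depth. Lemma \ref{lem-critical} supplies the passage from perturbations to points. The counting in Theorem \ref{thm-smooth} resembles the standard quadratic bound for unambiguous certificates, and our example is a smooth version of the pointer function of G\"o\"os, Pitassi and Watson \cite{GPW18}. In our setting no certificates are assumed to exist, and Lemma \ref{lem-fibre} obtains them from the derivative. The optimal exponent in Theorem \ref{thm-block} lies between $2$ and $3$, and we leave its value open.

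\appendix
\section{Miscellaneous Proofs}

\subsection{The Proof of Lemma \ref{lem-search}}\label{A-search}
Let $M$ compute $F$ relative to $A$, and let $K=\Sigma_\mu(a,r,\delta)$. Let $\mathcal{G}$ be the set of functions $g$ on $(\Rat\cap I)\times\Nat$ with $g(x,l)\in2^{-l}\Int$ and $|g(x,l)|\le B_K+1$. This is a product of finite sets, which can be listed once $\mu(0)$ is known.

Fix a digital tree over $K$ with precision $m$, and a tuple $z\in Z^k$. Write $x_j$ for $x_j(z_1,\ldots,z_{j-1})$. Let $\mathcal{G}_z$ consist of the $g\in\mathcal{G}$ that satisfy all of the following constraints:
\begin{align*}
|g(x,l)-g(x',l')|&\le2^{-l}+2^{-l'}+2^{-p} &&\text{whenever }|x-x'|\le2^{-\mu(p)},\\
|g(a,l)-r|&\le\delta+2^{-l} &&\text{for all }l,\\
|g(x_j,l)-z_j|&\le2^{1-m}+2^{-l} &&\text{for all }j\text{ and }l.
\end{align*}
If $g\in\mathcal{G}_z$, then $\lim_lg(x,l)$ exists for rational $x$ and extends to a function $f\in K$. The pair $(\mu,g)$ is a name of $f$, and $z$ is a branch of $f$. Conversely, if $z$ is a branch of $f\in K$, then $g(x,l):=[f(x)]_l$ belongs to $\mathcal{G}_z$.

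Say that the digital tree \emph{passes} if, for every $z$ and every $g\in\mathcal{G}_z$, the machine $M$ halts on input $n+2$ and name $(\mu,g)$ with an output within $2^{-n-1}$ of $v(z)$. A violated constraint and a halting computation each involve only finitely many values of $g$, and both can be enumerated from $\mu$ and $A$. By the compactness of $\mathcal{G}$, the tree passes iff, for each of the finitely many $z$, finitely many violations and successful computations cover $\mathcal{G}$. So passing is semidecidable relative to $\mu$ and $A$.

Every $2^{-n-2}$-accurate tree passes, and every tree that passes is $3\cdot2^{-n-2}$-accurate. The procedure dovetails the test over all digital trees of depth $k$, and returns the first one that passes.\qed

\subsection{The Proof of Lemma \ref{lem-critical}}\label{A-critical}
Fix $N\ge1$ and divide $I$ into $N$ intervals $I_1,\ldots,I_N$ of length $1/N$. We first cut $u$ inside each of them without changing $F(f+u)$.

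Put $u_0:=u$. Given $u_{i-1}$, take continuous functions $\chi_0,\ldots,\chi_b:I\to[0,1]$ with pairwise disjoint supports in the interior of $I_i$, each equal to $1$ on a nonempty open interval. The $b+1$ functions $-\chi_lu_{i-1}$ have disjoint supports, so one of them is not sensitive at $f+u_{i-1}$. For this $l$, put $u_i:=(1-\chi_l)u_{i-1}$.

Then $F(f+u_N)=F(f+u)$, and $u_N$ vanishes on an open subinterval of each $I_i$. Hence $u_N=v_0+\cdots+v_N$, where the $v_i$ are continuous and have pairwise disjoint supports. These supports lie in $\Supp u$ and have diameter at most $2/N$.

Choose an inclusion-minimal $L\subseteq\{0,\ldots,N\}$ such that $w_N:=\sum_{i\in L}v_i$ is sensitive at $f$. For $i\in L$, minimality gives
$$
F(f+w_N-v_i)=F(f)\neq F(f+w_N).
$$
So each $-v_i$ with $i\in L$ is sensitive at $f+w_N$, and therefore $1\le|L|\le b$. Thus there are points $p^N_1,\ldots,p^N_b\in\Supp u$, not necessarily distinct, such that every point of $\Supp w_N$ is within $2/N$ of one of them.

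Along a subsequence, these $b$-tuples converge to a tuple of points of $\Supp u$. Let $E$ be the set of its entries. Every neighbourhood of $E$ contains $\Supp w_N$ for some $N$, so $E$ is critical at $f$.\qed

\subsection{Quadratic Lower Bounds}\label{A-lower}
Let $k\ge2$. Assign distinct points $x_c\in I$ to the cells $c$ of a $k\times k$ matrix. Choose $v_c\in\Cont$ with pairwise disjoint supports and $v_c(x_c)=1$. An evaluation of $\sum_cz_cv_c$ reveals at most one entry $z_c$. So a lower bound on the number of entries that must be read is also a lower bound on the depth.

\paragraph{Block sensitivity.}
Let $F(f):=\max_i\min_jf(x_{(i,j)})$. A row attaining the maximum, together with a minimal entry in each other row, is a certificate. Hence $\Bs(F)\le2k-1$.

Consider an adversary who answers $1$, except that the last unread entry of a row is answered $0$. After $k^2-1$ entries have been read, the value of $F$ still depends on the remaining one. Hence $\Dep(F)=k^2$.

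\paragraph{Smooth functionals.}
We adapt the construction of \cite{GPW18}. A \emph{letter} is a pair consisting of a bit and a pointer, where a pointer is a cell or $\bot$. A \emph{term} assigns letters to $2k-1$ cells, as follows.
\begin{itemize}
\item All cells of one column have bit $1$. Exactly one of them has a pointer other than $\bot$.
\item Starting from this cell, the pointers run through $k-1$ cells with bit $0$, one in each of the other columns. The last of these has pointer $\bot$.
\end{itemize}
A matrix of letters extends at most one term. Indeed, it then has a unique column of $1$'s, and the pointers determine the rest of the term. Distinct terms therefore assign different letters to some common cell.

Identify the letters with distinct integers. Take a smooth function $\beta$ with $\beta(0)=1$ that vanishes outside $[-1/4,1/4]$, and put
$$
F(f):=\sum_{\text{terms }\tau}\ \prod_{c\in\operatorname{dom}\tau}\beta\big(f(x_c)-\tau(c)\big).
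$$
The closed sets $\{f:|f(x_c)-\tau(c)|\le1/4\text{ for all }c\in\operatorname{dom}\tau\}$ are finite in number and pairwise disjoint. So near any $f$, at most one summand is not identically zero. This gives $\Atoms(F)\le2k-1$.

On matrices of letters, $F$ is $1$ if some term is extended and $0$ otherwise. The adversary answers $(1,\bot)$, except at the last unread cell of a column. There the answer is $(0,p)$, where $p$ is the cell most recently answered with bit $0$, or $\bot$ if there is none. After $k^2-1$ cells have been read, let $p$ be the latest cell with bit $0$. Filling the remaining cell with $(1,p)$ gives $F=1$, and filling it with $(0,\bot)$ gives $F=0$. Hence $\Dep(F)=k^2$.\qed

\end{document}
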